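# Homoclinic points of generic convex billiards, without prime ends

Claude

*Autonomous unpublished manuscript*

**Abstract.** P. Zhang proved that, for a generic convex billiard on a convex sphere, every hyperbolic periodic point has transverse homoclinic points. We give a short, self-contained proof for every regularity $2\le r\le\infty$. It uses no prime ends, no KAM theory and no general-position theorem for periodic orbits. The main new step is a parity count along an arc that is disjoint from its image.

## 1. Introduction

Let $g$ be a smooth Riemannian metric on $S^2$, with distance $d$. A closed disc $Q\subset S^2$ is a *strictly convex table* if any two of its points are joined by a unique minimizing geodesic, they are not conjugate along it, and its interior lies in the interior of $Q$. As in [Z], let $\Upsilon^r$ be the space of $C^r$ embeddings $\gamma:\mathbb T\to S^2$ that bound such a table, with the $C^r$ topology. We write $F$ for the billiard map. A *branch* of a hyperbolic periodic point $p$ is one of the two halves of $W^u(p)\setminus\{p\}$ or of $W^s(p)\setminus\{p\}$.

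**Theorem 1.** *Let $2\le r\le\infty$. For every table in a residual subset of $\Upsilon^r$, the following hold.*

*(a) Every periodic point is hyperbolic, or elliptic with irrational rotation number.*

*(b) If an unstable branch and a stable branch of hyperbolic periodic points meet, then they meet transversally at some point.*

*(c) For every hyperbolic periodic point, each of its unstable branches meets each of its stable branches transversally at some point.*

The theorem is due to Zhang. Part (c) contains the main theorem [Z, Theorem 3], and parts (a) and (b) are [Z, Theorem 2]. Zhang assumes that $g$ has positive curvature, which we do not need.

### Previous proofs

The planar case is due to Xia and Zhang [XZ], following work on diffeomorphisms by Robinson [R], Pixton [P] and Oliveira [O1]. The proof in [Z] has five stages.

1. Multijet transversality puts periodic orbits in general position ("zero defect"), following Stojanov [S].
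2. An induction on the period gives (a), and Donnay's perturbation [D] gives (b).
3. Herman's last geometric theorem makes the elliptic points stable.
4. Mather's prime-end theory [M, FL] shows that branches are recurrent.
5. Oliveira's crossing argument produces the homoclinic points.

The recent analogue for symplectic billiards [BBG] is organized in a similar way. The best simplification I know of comes from Oliveira and Contreras [OC] (see also [O2]). Their theorem needs no stability of elliptic points, but it replaces stability by a finer analysis of fixed prime ends.

### What is new

The contribution of this paper is the proof.

* **Stages 3 and 4 are replaced by an elementary argument** (Proposition 5). One parity count shows that a non-recurrent branch cannot accumulate on a non-fixed point, on an elliptic point, or on an end of the phase annulus.
* **Stage 1 and the induction in stage 2 are removed.** Increasing the curvature at a boundary point acts with the same sign at every visit to that point. Repeated reflection points are therefore harmless (Section 4).

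Several ideas are borrowed. Comparing the areas cut off by cross-cuts goes back to Cartwright and Littlewood [CL]. Lemma 4 is Mather's and Lemma 6 is Oliveira's. Section 4 uses the reflection patterns of Petkov and Stojanov [S, PS] and Donnay's perturbation. Everything needed from these sources is proved below. Limit sets of invariant lines are also studied in [KP], and related results are announced in [KN]. For Proposition 5 I claim novelty only for the proof.

Besides basic Riemannian geometry, we use these textbook results:

* the Jordan curve theorem;
* each component of the complement of a nonempty compact connected subset of the sphere is homeomorphic to the plane;
* the stable manifold theorem, with $C^1$ dependence on the map, and the Hartman–Grobman theorem;
* Poincaré recurrence, the theorems of Fubini and Baire, and Sard's theorem for $C^1$ functions of one variable.

## 2. Area-preserving maps of the sphere

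In this section $f$ is an orientation-preserving homeomorphism of a sphere $S$. It preserves a finite Borel measure $\mu$ that is positive on nonempty open sets. We assume that $f$ is a $C^1$ diffeomorphism outside a finite set of fixed points, called *poles*.

A *saddle* is a fixed point, other than a pole, with eigenvalues $0<\lambda_1<1<\lambda_2$. Each of its four branches is invariant.

A set $A$ is *free* if $f(A)\cap A=\emptyset$. A point $z$ is *turning* if it is the centre of a closed disc, with polar coordinates that are $C^1$ away from $z$, in which every radius (centre excluded) is free. Every non-fixed point is turning. So is every fixed point at which $Df$ has no positive eigenvalue, because the angle between $v$ and $Df\,v$ is then bounded away from zero.

**Theorem 2.** *Suppose that*

*(H1) every point of $S$ is a saddle or is turning;*

*(H2) whenever an unstable branch and a stable branch of saddles meet, they meet transversally at some point.*

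*Then, for every saddle, each of its unstable branches meets each of its stable branches transversally at some point.*

Parametrize an unstable branch $L$ of a saddle $p$ by an injective $C^1$ immersion $\ell:\mathbb R\to S$ with $f(\ell(t))=\ell(t+1)$. Its limit set
$$\omega(L)=\bigcap_T\overline{\ell([T,\infty))}$$
is nonempty, compact, connected and invariant, and $\overline L=\{p\}\cup L\cup\omega(L)$. All statements about unstable branches apply to stable ones on replacing $f$ by $f^{-1}$.

### 2.1. Pockets

Fix a compact connected invariant set $X$. A *cut* is the interior of a simple arc that meets $X$ exactly at its two endpoints.

A cut $\sigma$ is a properly embedded line in a component $U\cong\mathbb R^2$ of $S\setminus X$. By the Jordan curve theorem it divides $U$ into two pieces, each with frontier $\sigma$ in $U$. A *pocket* of $\sigma$ is a piece of measure at most $\mu(U)/2$. Every cut has a pocket, and $f$ maps a pocket of $\sigma$ to a pocket of $f(\sigma)$.

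**Lemma 3.** *Pockets of two disjoint cuts are either disjoint, or nested with different measures. In particular, a pocket of a free cut is free.*

*Proof.* We may assume that the cuts $\sigma,\sigma'$ lie in the same component $U$. Let $A,B$ be the pieces of $\sigma$, with $\sigma'\subset B$. Let $A',B'$ be the pieces of $\sigma'$, with $\sigma\subset B'$.

By connectedness, $A\cup\sigma\subset B'$ and $A'\cup\sigma'\subset B$. Hence $A\cap A'=\emptyset$, $B\cup B'=U$, and $B\cap B'$ is a nonempty open set. It follows that
$$\mu(A)<\mu(B'),\qquad \mu(A')<\mu(B),\qquad \mu(B)+\mu(B')>\mu(U).$$
So $B$ and $B'$ are not both pockets, and the other three pairs behave as claimed. The last assertion follows because $f$ preserves $\mu$. ∎

**Lemma 4** (Mather). *A branch that meets $X$ is contained in $X$.*

*Proof.* The set $\{t:\ell(t)\notin X\}$ is open and $1$-periodic, and is not all of $\mathbb R$. If it is nonempty, any of its components parametrizes a cut whose iterates are pairwise disjoint. By Lemma 3, the iterates of a pocket of this cut are pairwise disjoint too. This is impossible, since $\mu$ is finite. ∎

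### 2.2. The parity argument

**Proposition 5.** *Let $L$ be a branch of a saddle $p$, with $L\cap\omega(L)=\emptyset$. Then no point of $\omega(L)\setminus\{p\}$ is turning.*

*Proof.* Take $L$ unstable and put $X=\overline L$. Since $L\cap\omega(L)=\emptyset$, the set $X$ is a single $C^1$ arc near each point $\ell(t)$. So $\ell(t)$ has small left and right open half-discs that are disjoint from $X$. The map $f$ preserves left and right.

Suppose that $z\in\omega(L)\setminus\{p\}$ is turning. Let $\Delta$ be a disc about $z$ with free radii, so small that $p\notin\Delta$.

**Step 1: there is a free arc from $L$ to $\omega(L)$ that is transverse to $L$.**

Let $I$ be a component of the nonempty open set $\ell^{-1}(\operatorname{int}\Delta)$. The polar angle is not constant on $\ell(I)$. Otherwise $\ell(I)$ would be free, so $I$ would be bounded. Both endpoints of $I$ would then map to the outer end of one radius, contradicting the injectivity of $\ell$.

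By Sard's theorem, some open radius therefore meets $L$, and does so only transversally. Follow this radius from a point of $L$ towards $z$, up to the first point $z'$ of $\omega(L)$. Call this arc $\alpha$, with $z'$ excluded. It is free.

Each compact subarc of $\alpha$ avoids $\{p\}\cup\omega(L)$, so it meets $L$ finitely often. List the points of $\alpha\cap L$ in their order along $\alpha$ as
$$\ell(t_0),\ \ell(t_1),\ \dots$$
Let $\sigma_i$ be the component of $\alpha\setminus L$ that starts at $\ell(t_i)$. It is a free cut. Choose a pocket $P_i$ of $\sigma_i$; it is free by Lemma 3. Call $i$, $\sigma_i$ and $P_i$ *left* or *right* according to the side on which $\sigma_i$ leaves $L$.

**Step 2: each cut returns to $L$ on the side from which it started.**

Suppose that $i$ is left; the other case is symmetric. Define the *base* $I_i$ as the set of $t$ such that $P_i$ contains a left half-disc at $\ell(t)$.

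If $\sigma_i$ has no end at $\ell(t)$ on the left, a small left half-disc there avoids $X\cup\sigma_i$. It then lies in $P_i$ or is disjoint from $P_i$. If $\sigma_i$ does have such an end, it divides the half-disc into two parts, exactly one of which lies in $P_i$. Thus, as $t$ increases, membership in $I_i$ switches exactly at the ends of $\sigma_i$ on the left of $L$.

Since $P_i$ is free, $I_i$ never contains both $t$ and $t+1$. In particular it contains no half-line. Hence both ends of $\sigma_i$ lie on the left of $L$. So $t_{i+1}$ exists, and
$$I_i\text{ is the open interval between }t_i\text{ and }t_{i+1},\text{ of length at most }1.\tag{1}$$

The sequence $(t_i)$ is therefore infinite. By transversality, left and right indices alternate. Since $\ell(t_i)\to z'\notin L\cup\{p\}$, we have $t_i\to+\infty$. After discarding an initial part of $\alpha$, we may assume that $t_0=\min_i t_i$.

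**Step 3: on one side of $L$, the map $f$ sends pockets into pockets.**

The arc $f(\alpha)$ crosses $L$ at the times $\tau_i=t_i+1$. Each $\tau_i$ exceeds $t_0$, and it differs from every $t_j$ because $\alpha$ is free. The sequence $(t_j)$ starts below $\tau_i$ and tends to $+\infty$, so it jumps over $\tau_i$ an odd number of times. Let $n_i^+$ and $n_i^-$ be the numbers of left and right bases that contain $\tau_i$. Then
$$n_i^++n_i^-\ \text{ is odd.}\tag{2}$$

Let $i$ and $j$ be left. The cut $f(\sigma_i)$ avoids $X\cup\sigma_j$, so it lies in $P_j$ or is disjoint from $P_j$. Its ends are at $\ell(\tau_i)$ and $\ell(\tau_{i+1})$, both on the left. Hence
$$\tau_i\in I_j\iff f(\sigma_i)\subset P_j\iff\tau_{i+1}\in I_j.\tag{3}$$
Thus $n_i^+=n_{i+1}^+$ when $i$ is left. In the same way, $n_i^-=n_{i+1}^-$ when $i$ is right. By (2), the parities of $n_i^+$ and $n_i^-$ do not depend on $i$, and one of them is odd. By symmetry, assume that every $n_i^+$ is odd, and so is nonzero.

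By (3), for each left $i$ there is a left $j$ with $f(\sigma_i)\subset P_j$. Then $f(P_i)$ meets $P_j$ but does not contain it. Lemma 3 gives $f(P_i)\subset P_j$.

**Step 4: this contradicts recurrence.**

Fix a left $i$. By Poincaré recurrence, $f^n(P_i)$ meets $P_i$ for some $n\ge1$. By Step 3, $f^n(P_i)\subset P_j$ for some left $j$. The pockets $P_i$ and $P_j$ meet, so one contains the other. The base of the larger one contains both $I_i$ and $I_i+n$. This contradicts (1). ∎

### 2.3. Homoclinic points

Fix a saddle $p$. By the Hartman–Grobman theorem, there are continuous coordinates centred at $p$ in which
$$f^{\pm1}(x,y)=(2^{\pm1}x,\,2^{\mp1}y)\qquad\text{for }|x|,|y|\le1.$$
The half-axes are initial arcs of the four branches. They divide $(-1,1)^2$ into four open *quadrants*. A set $A$ *visits* a quadrant $R$ if $p\in\overline{A\cap R}$. A set and its closure visit the same quadrants.

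**Lemma 6** (Oliveira). *If the two branches that bound a quadrant both visit it, then they meet.*

*Proof.* Take the first quadrant, with the unstable branch $L$ along the $x$-axis and the stable branch $K$ along the $y$-axis. Suppose that $L\cap K=\emptyset$. Both branches meet
$$\Sigma=\{0<x\le1,\ 0<y\le1,\ xy\le1/4\}.$$
The set $\overline\Sigma\setminus\Sigma$ consists of $p$ and initial arcs of $L$ and $K$. Neither branch returns to this set after leaving it. So, starting from $p$, the branch $L$ has a first point $a$ in $\Sigma$, and $K$ has a first point $b$ in $\Sigma$.

Since $f^{-1}(a)\notin\Sigma$, the point $a$ satisfies $y>1/2>x$. Since $f(b)\notin\Sigma$, the point $b$ satisfies $x>1/2>y$. The straight segments $(p,a]$ and $(p,b]$ thus lie in $\Sigma$, on opposite sides of the diagonal.

Close the arc of $L$ from $p$ to $a$ by the first segment, and the arc of $K$ from $p$ to $b$ by the second. This gives Jordan curves $C$ and $C'$ that meet only at $p$. Their four arms at $p$ occur in the cyclic order
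$$x\text{-axis},\quad (p,b],\quad (p,a],\quad y\text{-axis},$$
so they belong alternately to $C$ and $C'$. The connected set $C'\setminus\{p\}$ therefore meets both components of $S\setminus C$. This is a contradiction. ∎

*Proof of Theorem 2.* We first show that every branch $L$ of $p$ visits one of its two adjacent quadrants. Suppose that $L$ does not, and take it to be unstable.

Then $\omega(L)$ misses a short initial arc of $L$. By invariance it misses all of $L$. By Proposition 5 and (H1), the connected set $\omega(L)$ consists of saddles. Saddles are isolated fixed points, so $\ell(t)$ converges to a single saddle $q$ as $t\to\infty$. A tail of $L$ then lies in the local stable manifold of $q$. Hence $L$ lies in a stable branch of $q$ and is everywhere tangent to it. This contradicts (H2).

Among the closures of the four branches of $p$, choose one, $X$, that is minimal under inclusion.

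*Claim.* Let $B$ and $B'$ be the branches that bound a quadrant $R$. Suppose that $\overline B=X$ and that $X$ visits $R$. Then $\overline{B'}=X$, the branches $B$ and $B'$ have a transverse intersection, and $X$ visits the other quadrant adjacent to $B'$.

To prove this, take points of $X\cap R$ that tend to $p$. Suitable iterates of them, taken along the hyperbolas $xy=\text{const}$, accumulate at a point of $B'$. Lemma 4 gives $B'\subset X$, and minimality gives $\overline{B'}=X$.

Now $B$ and $B'$ both visit $R$. By Lemma 6 and (H2) they have a transverse intersection. Its forward or backward iterates tend to $p$ along the half-axis in $B'$. Near each of these iterates, $B$ has points on both sides of that half-axis. This proves the claim.

By the first part of the proof, the hypothesis of the claim holds for some $B$ and $R$. Applying the claim four times, going once around $p$, proves the theorem. ∎

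## 3. The billiard map

Near the boundary of a given table, choose smooth collar coordinates $(x,y)\in\mathbb T\times(-1,1)$ in which the boundary is a graph $y=u(x)$ and $y$ increases into the table. We perturb the table by replacing $u$ with $u+\phi$. Reparametrizing the boundary only conjugates $F$, so we may use $x$ as the parameter in computations.

Let $\mathcal T\subset\Upsilon^r$ be the set of tables whose boundary has geodesic curvature $\kappa>0$. The following routine lemma lets us work in $\mathcal T$.

**Lemma 7.** *The set $\mathcal T$ is open in $C^r(\mathbb T,S^2)$ and dense in $\Upsilon^r$.*

*Proof.* The pairs of points that are joined by a unique minimizing geodesic, and are not conjugate along it, form an open set. On this set the geodesic varies continuously, and $d$ is smooth off the diagonal. The set contains $Q'\times Q'$ for every disc $Q'$ close to a table.

If $\partial Q'$ has positive curvature, a geodesic segment in $Q'$ can touch $\partial Q'$ only at its ends. So the pairs whose geodesic lies in $\operatorname{int}Q'$ form a nonempty open and closed subset of $(\operatorname{int}Q')^2$, which must be all of it. Passing to limits, we see that $Q'$ is a strictly convex table. This proves openness.

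For any table, $\kappa\ge0$ and $\kappa\not\equiv0$. So the zeros of $\kappa$ lie in the interior of a proper closed arc $I\subset\mathbb T$. The derivative of $\kappa$ in the direction $\phi$ has the form $A_2\phi''+A_1\phi'+A_0\phi$, with continuous coefficients and $A_2>0$. Take $\phi$ smooth and equal to $e^{\lambda x}$ on $I$, with $\lambda$ large. The derivative is then positive on $I$, so $u+t\phi$ has positive curvature for small $t>0$. ∎

In particular, $\mathcal T$ is a Baire space in which the smooth tables are dense.

We recall the classical description of $F$ for a table in $\mathcal T$. Let $h(x,x')$ be the length of the chord from $x$ to $x'$, and let $\theta,\theta'\in(0,\pi)$ be its angles with the boundary. In arclength parameters,
$$\partial_1h=-\cos\theta,\qquad\partial_2h=\cos\theta',\qquad\partial_1\partial_2h=\frac{\sin\theta\,\sin\theta'}{J}.$$
Here $J$ is the final value of the normal Jacobi field along the chord with initial data $(0,1)$. It is positive because there are no conjugate points.

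We may therefore take as phase space the open annulus $M=\{(x,x')\in\mathbb T^2:x\ne x'\}$. The map $F(x_{k-1},x_k)=(x_k,x_{k+1})$ is defined by the reflection law
$$\partial_2h(x_{k-1},x_k)+\partial_1h(x_k,x_{k+1})=0.\tag{4}$$
By the implicit function theorem, $F$ is a $C^1$ diffeomorphism, and it depends continuously on the table in the $C^1$ topology on compact sets. It preserves the area form $\partial_1\partial_2h\,dx\wedge dx'=\sin\theta\,ds\wedge d\theta$, whose total area is finite.

Now write (4) in collar coordinates. Put $z_k=(x_k,u(x_k))$ and $D_k(z)=d(z_{k-1},z)+d(z,z_{k+1})$. Then (4) reads
$$c_k\,u'(x_k)=\partial_xD_k(z_k),\qquad\text{where }c_k=-\partial_yD_k(z_k).\tag{5}$$
Along an orbit, the gradient of $D_k$ at $z_k$ is $2\sin\theta_k$ times the outward unit normal. Hence
$$c_k>0.\tag{6}$$
Differentiating (4) shows that the orbits of $DF$ are the sequences of vectors $(\xi_k,\xi_{k+1})$ with
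$$b_{k-1}\xi_{k-1}+\bigl(a_k-c_k\,u''(x_k)\bigr)\xi_k+b_k\xi_{k+1}=0.\tag{7}$$
Here $b_k=\partial_1\partial_2h(x_k,x_{k+1})\ne0$. The coefficients $a_k,b_k,c_k$ are smooth functions of the reflection points and of the slopes $u'$ at those points. They do not involve $u''$.

## 4. Two generic properties

**Proposition 8.** *Property (a) of Theorem 1 holds on a residual subset of $\mathcal T$.*

*Proof.* Call a fixed point of $F^n$ *degenerate* if $DF^n$ has the eigenvalue $1$ there. We do not assume that $n$ is the least period. Since $F$ preserves area, (a) says exactly that no $F^n$ has a degenerate fixed point.

Having no degenerate fixed point of $F^n$ in a given compact subset of $M$ is an open condition. It therefore suffices to fix $n$ and to approximate a smooth table $u_0$ by tables for which $F^n$ has no degenerate fixed point at all.

Let $E$ be a small open ball about $0$ in the space of trigonometric polynomials of degree at most $2n$. Consider the tables $u=u_0+\phi$ with $\phi\in E$.

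An $n$-periodic orbit has $m\le n$ distinct reflection points $X_1,\dots,X_m\in\mathbb T$. It has a *pattern* $w:\mathbb Z/n\to\{1,\dots,m\}$, defined by $x_k=X_{w(k)}$. There are finitely many patterns, so fix one. For $m$-tuples $X$ of distinct points, define
$$\Phi(X,\phi)=\bigl(X,u(X),u'(X),u''(X)\bigr)=(X,Y,Y',Y'').$$
By Hermite interpolation, $\Phi$ is a submersion.

For each $i$, choose one $k$ with $w(k)=i$. The $m$ corresponding equations (5) take the form $Y'=\Psi(X,Y)$. Here $\Psi$ is smooth on the open set $O$ of those $(X,Y)$ near which the chord lengths are smooth and all the $c_k$ are positive. The set
$$G=\{(X,Y,Y',Y''):(X,Y)\in O,\ Y'=\Psi(X,Y)\}\cong O\times\mathbb R^m$$
is a submanifold of codimension $m$. Hence $Z=\Phi^{-1}(G)$ is a manifold of the same dimension as $E$. By (5) and (6), it contains every pair $(X,\phi)$ that describes an orbit with pattern $w$.

Such an orbit is degenerate exactly when (7) has a nonzero $n$-periodic solution. This means that the determinant of an $n\times n$ linear system vanishes. The determinant is a smooth function on $G$. For fixed $(X,Y)$ it is a polynomial in $Y''$, whose term of top degree is
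$$(-1)^n\prod_{k\in\mathbb Z/n}c_k\,Y''_{w(k)}.$$
This is a nonzero monomial, whether or not $w$ is injective. By Fubini's theorem, the determinant vanishes only on a null subset of $G$.

The preimage of this subset under the submersion $Z\to G$ is null in $Z$. Its projection to $E$ is null, because a smooth map between manifolds of equal dimension sends null sets to null sets. So, for almost every $\phi\in E$, no orbit with pattern $w$ is degenerate. ∎

**Proposition 9.** *Property (b) of Theorem 1 holds on a residual subset of $\mathcal T$.*

*Proof.* Let $L$ be an unstable branch of $p$ and $K$ a stable branch of $q$. Choose $N$ so that $p$ and $q$ are saddles of $F^N$. Suppose that $L$ and $K$ are tangent at a point $z$. We first make this intersection transverse by an arbitrarily small perturbation.

Write $F^k(z)=(x_k,x_{k+1})$. Let $(\xi_k)$ be the solution of (7) given by a common nonzero tangent vector at $z$. Let $V\subset\mathbb T$ be the finite set of reflection points of the orbits of $p$ and $q$. Then $x_k$ approaches $V$ as $|k|\to\infty$.

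One of the two coordinates of $M$ is a $C^1$ parameter on the local stable manifold near $q$. Apply this at the point $F^{lN}(z)\ne q$ for large $l$. We obtain an index $j\in\{lN,lN+1\}$ with
$$x_j\notin V,\qquad \xi_j\ne0.$$
The set $\Lambda=\{k:x_k=x_j\}$ is finite. Choose a smooth $\phi$, equal to $(x-x_j)^2/2$ near $x_j$, whose support avoids $V$ and all the $x_k$ with $k\notin\Lambda$.

For the table $u+t\phi$ with $t$ small, the sequence $(x_k)$ is still an orbit, and $F$ is unchanged near the orbits of $p$ and $q$. So $z$ still lies on both branches. Equation (7) changes only for $k\in\Lambda$, where its middle coefficient decreases by $tc_k$.

Let $\eta$ be the solution of the new equation that equals $\xi$ for $k\ll0$. It gives the tangent vector to the new unstable branch, and $\eta_k=\xi_k+O(t)$ for each $k$. Put
$$W_k=b_k(\xi_k\eta_{k+1}-\xi_{k+1}\eta_k).$$
The two equations show that $W_k-W_{k-1}$ equals $tc_k\xi_k\eta_k$ for $k\in\Lambda$, and equals $0$ otherwise. Since $W_k=0$ for $k\ll0$, we get
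$$W_k=t\sum_{i\in\Lambda}c_i\xi_i^2+O(t^2)\qquad\text{for }k\ge\max\Lambda.$$
By (6) and $\xi_j\ne0$, this is nonzero for small $t\ne0$. For large $k$, the vector $(\xi_k,\xi_{k+1})$ is still tangent to the stable manifold. The intersection is therefore transverse.

It remains to apply Baire's theorem. A *marking* of a table consists of an integer $N$, two saddles of $F^N$, an unstable branch of the first and a stable branch of the second. Each branch is specified by a unit eigenvector. Marked tables form a second countable space, which projects to $\mathcal T$ by a local homeomorphism. So there are countably many open sets $\mathcal O_i\subset\mathcal T$, each with a continuous marking, that together account for all marked tables.

Let $\mathcal O_i'\subset\mathcal O_i$ be the open set on which the marked branches have a transverse intersection. We have shown that if the marked branches of a table in $\mathcal O_i$ meet, then the table lies in $\overline{\mathcal O_i'}$. Hence (b) holds outside the union of the nowhere dense sets $\overline{\mathcal O_i'}\setminus\mathcal O_i'$. ∎

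## 5. Proof of Theorem 1

By Lemma 7 and Propositions 8 and 9, the tables in $\mathcal T$ that satisfy (a) and (b) form a dense residual subset of $\Upsilon^r$. We show that each of them satisfies (c).

Let $p$ be a hyperbolic periodic point, and choose $N$ so that $p$ is a saddle of $f=F^N$. Compactify $M$ to a sphere by adding a pole at each of its two ends, $x'-x\to0^+$ and $x'-x\to0^-$. These ends correspond to $\theta\to0$ and $\theta\to\pi$.

A short chord makes small angles with the boundary, so it is followed by a short chord in the same direction. Hence $f$ extends to a homeomorphism of the sphere that fixes both poles. It preserves the orientation and the finite area measure. We check (H1).

* **The poles are turning.** Near a pole, use $x$ as the polar angle and $|x'-x|$ as the radial coordinate. After $N$ sufficiently short steps in the same direction, $x_N\ne x_0$. So short radii are free.
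* **Every other point is a saddle or is turning.** Non-fixed points are turning. At a fixed point, $\det Df=1$, and by (a) the number $1$ is not an eigenvalue. So either the point is a saddle, or $Df$ has no positive eigenvalue and the point is turning.

Hypothesis (H2) follows from (b). Theorem 2 now gives (c). ∎

**Remark.** Zhang's corollary on entropy also follows. A longest chord is an orbit of period two. Let $A_0,A_1$ be its middle coefficients in (7), and let $b=b_0=b_1$. Maximality gives $A_0A_1\ge4b^2$, so $\operatorname{tr}DF^2=A_0A_1/b^2-2\ge2$. Under (a) this orbit is hyperbolic, and by (c) it has a transverse homoclinic point. Such a point persists under perturbation and yields a horseshoe by the Birkhoff–Smale theorem. So $F$ has positive topological entropy on an open dense subset of $\Upsilon^r$.

## References

[BBG] L. Baracco, O. Bernardi, J. P. Gaivão, *Generic properties of planar symplectic billiards*, arXiv:2607.21223.

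[CL] M. L. Cartwright, J. E. Littlewood, *Some fixed point theorems*, Ann. of Math. 54 (1951).

[D] V. Donnay, *Creating transverse homoclinic connections in planar billiards*, J. Math. Sci. 128 (2005).

[FL] J. Franks, P. Le Calvez, *Regions of instability for non-twist maps*, Ergodic Theory Dynam. Systems 23 (2003).

[KN] A. Koropecki, M. Nassiri, *Boundary dynamics for surface homeomorphisms*, Proc. ICM 2018.

[KP] A. Koropecki, A. Passeggi, *A Poincaré–Bendixson theorem for translation lines and applications to prime ends*, Comment. Math. Helv. 94 (2019); arXiv:1701.04644.

[M] J. Mather, *Invariant subsets for area preserving homeomorphisms of surfaces*, Adv. Math. Suppl. Stud. 7B (1981).

[O1] F. Oliveira, *On the generic existence of homoclinic points*, Ergodic Theory Dynam. Systems 7 (1987).

[O2] F. Oliveira, *Positive topological entropy for the Standard Map*, arXiv:2404.02209.

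[OC] F. Oliveira, G. Contreras, *No elliptic points from fixed prime ends*, arXiv:2205.14768.

[P] D. Pixton, *Planar homoclinic points*, J. Differential Equations 44 (1982).

[PS] V. Petkov, L. Stojanov, *Spectrum of the Poincaré map for periodic reflecting rays in generic domains*, Math. Z. 194 (1987).

[R] C. Robinson, *Closing stable and unstable manifolds on the two sphere*, Proc. Amer. Math. Soc. 41 (1973).

[S] L. Stojanov, *Generic properties of periodic reflecting rays*, Ergodic Theory Dynam. Systems 7 (1987).

[XZ] Z. Xia, P. Zhang, *Homoclinic points for convex billiards*, Nonlinearity 27 (2014); arXiv:1310.5279.

[Z] P. Zhang, *Convex billiards on convex spheres*, Ann. Inst. H. Poincaré Anal. Non Linéaire 34 (2017); arXiv:1505.01418.
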